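\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\IsoReg}{\mathsf{IsoReg}}
\newcommand{\co}{\colon}
\newcommand{\ffk}{\textsc{ffk}}
\DeclareMathOperator{\el}{el}
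\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\title[Isoregular theories and Skolem hulls]{Isoregular theories, Skolem hulls,\\ and accessible 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Gambino and Tendas that the models of an isoregular theory form an accessible 2-category with flexible limits. The proof consists of two inductions on formulas and the construction of Skolem hulls. It uses no deduction rules, no syntactic 2-category, and no limit theorem for accessible categories. It works for the same ambient 2-categories as the original theorem, and it also gives an explicit index of accessibility.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Many kinds of structured category are specified by requiring the existence of objects that are determined only up to a unique isomorphism. Examples include categories with finite limits, regular categories and Grothendieck fibrations. The relevant functors need not preserve any particular choice of these objects, and so the resulting 2-categories typically lack equalisers. Developing ideas of Makkai~\cite{Mak97}, Bourke~\cite{Bou21} showed that they are nevertheless accessible and have flexible limits. These two properties suffice for an adjoint functor theorem~\cite{BLV23}, and hence for the existence of free constructions.

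Gambino and Tendas~\cite{GT26} derived these examples, and many new ones, from a single theorem about the models of what they call isoregular theories. Their proof has four stages. They prove that a deductive calculus is sound. They use the calculus to build a syntactic 2-category $\Syn(\TT)$ and to show that it is isoregular. They identify the models of $\TT$ with the isoregular 2-functors out of $\Syn(\TT)$. Finally, they show that such 2-functors form an accessible 2-category with flexible limits. For accessibility they invoke the enriched version of the Makkai--Par\'e limit theorem, together with the accessibility of 2-categories of left exact 2-functors~\cite[Theorem~5.5, Corollary~5.13]{LT23}.

The closest earlier results concern models in the base of enrichment. Lack and Rosick\'y~\cite[Section~9]{LR12} treated $\Cat$-valued models of sketches with limits and surjective equivalences; see also~\cite{LT24}. Rosick\'y and Tendas~\cite{RT25a,RT25b} related enriched regular and positive theories to injectivity classes and accessibility. For models in a general isoregular 2-category, we know of no proof other than that of~\cite{GT26}.

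\subsection{Main results}
We prove the theorem by working with the models themselves. Let $\TT$ be an isoregular theory, $A$ an isoregular formula and $\K$ an isoregular 2-category. The statement of~\cite[Theorem~5.2.2]{GT26} has two parts.
\begin{enumerate}
\item If $\K$ is accessible, then so are the 2-category of models $\Mod(\TT,\K)$ and the 2-functor $\Mod(\TT,\K)\to\K$ that interprets $A$.
\item If $\K$ has flexible limits, and these preserve fully faithful regular epimorphisms, then $\Mod(\TT,\K)$ has flexible limits and the interpretation of $A$ preserves them.
\end{enumerate}
This is contained in Theorem~\ref{thm:main}, which allows an arbitrary set of sequents as axioms and supplies an index of accessibility. The same lemmas yield the companion statements about forgetful 2-functors and about isoregular 2-functors, \cite[Corollary~5.2.3, Theorem~5.2.1]{GT26}, which are our Corollary~\ref{cor:forget} and Theorem~\ref{thm:functors}.

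The first three stages of the original proof disappear, and the two results quoted in the fourth are replaced by an elementary counting argument. Beyond the basic calculus of limits in 2-categories, the proof relies only on two textbook facts, recalled in Section~\ref{sec:elements}. The functorial semantics of~\cite[Theorem~4.2.1]{GT26} is a separate result, which we neither use nor reprove.

\subsection{Technical aspects}
The plan of the proof is classical. One induction on formulas shows that models are closed under the relevant limits and colimits. A second, modelled on the Tarski--Vaught test~\cite{TV57}, shows that a substructure closed under Skolem functions is again a model. Every model is then a directed union of submodels of bounded size.

Two points need attention in our setting. First, a regular epimorphism in $\K$ need not be surjective on generalised elements, so an element may satisfy an existential formula without having a witness. Lemma~\ref{lem:test} shows that it is enough to choose witnesses for the elements that do have one. Secondly, an existential formula is defined only when its witnesses are uniquely isomorphic, and a substructure might contain two witnesses but omit the isomorphism. We therefore give each quantifier a second Skolem function, which returns that isomorphism.

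The other ideas have the following sources. Deducing accessibility from a L\"owenheim--Skolem theorem goes back to Makkai and Par\'e~\cite{MP89}; see~\cite{EK23} for a recent version for set-valued functors. Our hulls adapt the usual method of raising the index of accessibility~\cite[Theorem~2.11]{AR94}. The first induction is standard for regular logic~\cite[D1.2]{Joh02}. Enriched forms of it appear in~\cite{RT25a,RT25b}, as does the notion of elementary morphism behind equation~\eqref{eq:elementary}. The notions of isoregular 2-category and theory are from~\cite{GT26}. So are Lemmas~\ref{lem:ffk} and~\ref{lem:image}, which we reprove, and the pointwise treatment of flexible limits of isoregular 2-functors.

\subsection{Outline of the paper}
Section~\ref{sec:isoreg} collects what we need about images and elements. Section~\ref{sec:theories} recalls models and constructs their limits and colimits. Section~\ref{sec:LS} proves the L\"owenheim--Skolem theorem. The main results are deduced in Section~\ref{sec:main}, and Section~\ref{sec:applications} records two consequences.

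\section{Isoregular 2-categories}\label{sec:isoreg}

\subsection{Preliminaries}
All 2-categories have small hom-categories, and limits and colimits are meant in the $\Cat$-enriched sense~\cite{Kel82}. We write $\K_0$ for the underlying category of $\K$, and $[1]$ for the category $0\to1$. \emph{Finite limits} are those generated by the terminal object, pullbacks and powers by $[1]$; they include powers by all finitely presentable categories. When $\K$ has finite limits, a conical colimit in $\K_0$ is also a colimit in $\K$, and each $\K(X,-)$ sends monomorphisms of $\K_0$ to monomorphisms of $\Cat$. Flexible limits are defined in~\cite{BKPS89}, but our arguments will apply to any weight.

A morphism $p\co B\to X$ is \emph{fully faithful} if it is representably so, that is, if the comparison
\[
B^{[1]}\longrightarrow (B\times B)\times_{X\times X}X^{[1]}
\]
is invertible. It is an \emph{\ffk-morphism} if one, and hence each, of the projections $B\times_XB\to B$ is fully faithful. Both properties are thus preserved by 2-functors that preserve finite limits. Fully faithful morphisms are stable under pullback, so they are \ffk-morphisms.

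\begin{lemma}\label{lem:ffk}
A functor $p\co B\to X$ is an \ffk-morphism in $\Cat$ if and only if it is faithful and, whenever $pb=pb'$, there is an arrow $b\to b'$ that $p$ sends to the identity.
\end{lemma}

\begin{proof}
By definition, $p$ is an \ffk-morphism when, given $pb=pb'$, $pc=pc'$ and $u\co b\to c$, there is a unique $u'\co b'\to c'$ with $pu'=pu$. Uniqueness amounts to faithfulness. Existence, applied with $c=b'=b$ and $u=1_b$, gives an arrow $b\to c'$ over the identity. Conversely, composing $u$ with arrows $b'\to b$ and $c\to c'$ over identities gives $u'$.
\end{proof}

\subsection{Covers and images}
We call a fully faithful regular epimorphism a \emph{cover}.

\begin{defi}[{\cite{GT26}}]
A 2-category is \emph{isoregular} if it has finite limits, the kernel pair of every \ffk-morphism has a coequaliser which is a cover, and covers are stable under pullback. A 2-functor between isoregular 2-categories is \emph{isoregular} if it preserves finite limits and covers. The isoregular 2-functors span the full sub-2-category $\IsoReg(\C,\K)$ of $[\C,\K]$.
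\end{defi}

From now on, $\K$ is an isoregular 2-category.

\begin{lemma}\label{lem:image}
A morphism $p\co B\to X$ is an \ffk-morphism if and only if $p=mq$ for some cover $q$ and monomorphism $m$.
\end{lemma}

\begin{proof}
If $p=mq$, then $p$ has the same kernel pair as the fully faithful morphism $q$. Conversely, let $q\co B\to I$ be the coequaliser of the kernel pair of $p$, and write $p=mq$. The induced morphism $B\times_XB\to I\times_XI$ is a composite of two pullbacks of $q$, so it is an epimorphism. It equalises the two projections $I\times_XI\to I$. Hence these are equal, and $m$ is monic.
\end{proof}

Regular epimorphisms are orthogonal to monomorphisms, so $m$ is the least subobject of $X$ through which $p$ factors. We call it the \emph{image} of $p$, written $\im p$.

\subsection{Elements}\label{sec:elements}
Let $\lambda$ be a regular cardinal. An object $G$ of a 2-category is \emph{$\lambda$-presentable} if the $\Cat$-valued 2-functor it represents preserves $\lambda$-filtered colimits. The 2-category is \emph{$\lambda$-accessible} if it has $\lambda$-filtered colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. This agrees with the definition by free cocompletions used in~\cite{GT26}, by~\cite[Proposition~3.15]{LT23}. A 2-category is \emph{accessible} if it is $\lambda$-accessible for some $\lambda$, and a 2-functor between such 2-categories is \emph{accessible} if it preserves $\lambda$-filtered colimits for some $\lambda$.

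Suppose in this subsection that $\K$ is $\lambda$-accessible. Then so is $\K_0$, and the two have the same $\lambda$-presentable objects, namely the retracts of the generating ones. Let $\G$ be a small full sub-2-category containing one from each isomorphism class. An \emph{element} of $X\in\K$ is a morphism $G\to X$ with $G\in\G$, and $\el X$ is the set of elements of $X$. For a subobject $X'\leq X$, we regard $\el X'$ as a subset of $\el X$.

We use two standard facts: every object is the colimit of a diagram in $\G$ indexed by a $\lambda$-directed poset, and every object is the colimit of the canonical diagram of its elements~\cite[Remark~1.21, Proposition~2.8]{AR94}. The following properties hold.
\begin{enumerate}[label=(E\arabic*)]
\item A morphism is monic if it is injective on elements, and invertible if it is bijective on elements.
\item A morphism factors through a subobject if it sends all elements into that subobject.
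\item $\lambda$-filtered colimits commute with finite limits, and are preserved by $\el$.
\item A morphism $p$ is an \ffk-morphism if and only if $\K(G,p)$ is one for every $G\in\G$.
\end{enumerate}
Indeed, (E1) follows from the second fact, and (E2) is (E1) applied to the pullback of the subobject. For (E3) and (E4), note that the 2-functors $\K(G,-)$ preserve finite limits and $\lambda$-filtered colimits, which commute in $\Cat$, and that they jointly reflect isomorphisms by (E1).

\begin{lemma}\label{lem:test}
Let $p\co B\to X$ be an \ffk-morphism which restricts to an \ffk-morphism $p'\co B'\to X'$ between subobjects $B'\leq B$ and $X'\leq X$. If every element of $X'$ that lifts along $p$ also lifts along $p'$, then $\im p'=(\im p)\cap X'$.
\end{lemma}

\begin{proof}
Put $I=(\im p)\cap X'$. Since $p'$ factors through $I$, we have $\im p'\leq I$. Pull back the cover $B\to\im p$ to obtain a cover $q\co P\to I$. For $z\in\el P$, the element $qz$ of $X'$ lifts along $p$, hence along $p'$, and so it lies in $\im p'$. By (E2), the cover $q$ factors through $\im p'$. Therefore $\im p'=I$.
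\end{proof}

\section{Theories and their models}\label{sec:theories}

\subsection{Languages}
We recall the semantics of~\cite[Section~3]{GT26}, writing $X_M$ in place of $\llbracket X\rrbracket_M$. A \emph{language} $\LL$ has sets of basic sorts $S$, function symbols $f\co X\to S^{c}$ and relation symbols $R\rightarrowtail X$. Here $X$ is a \emph{context}, that is, a finite list $S_1^{c_1},\dots,S_n^{c_n}$, and the exponents are finitely presentable categories. A family $M$ of objects $S_M\in\K$ interprets this context as
\[
X_M=(S_1)_M^{c_1}\times\dots\times(S_n)_M^{c_n}.
\]
The context $X^{[1]}$ has the exponents $[1]\times c_i$, and we identify $(X^{[1]})_M$ with $(X_M)^{[1]}$.

A \emph{structure} is such a family together with morphisms $f_M\co X_M\to S_M^c$ and monomorphisms $R_M\rightarrowtail X_M$. A morphism of structures is a family of morphisms, one for each basic sort, which commutes with the function symbols and restricts to the relation symbols. The 2-cells are defined in the same way. This gives a 2-category $\Str=\Str(\LL,\K)$.

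The restrictions to relation symbols are unique, so we may count them as data. Let $v$ range over the basic sorts and relation symbols, and let $e\co P\to Q$ range over the function symbols and the inclusions $R\to X$. The definition then says that
\begin{equation}\label{eq:hom}
\Str(N,M)\longrightarrow\prod_v\K(v_N,v_M)\rightrightarrows\prod_{e\co P\to Q}\K(P_N,Q_M)
\end{equation}
is an equaliser, 2-naturally in $N$ and $M$. The parallel functors send $h$ to $(Q_h\circ e_N)_e$ and $(e_M\circ P_h)_e$.

\subsection{Semantics}
\emph{Terms} are built from variables and function symbols by substitution, restriction along functors between exponents, and powers by $[1]$. A tuple of terms $t\co X\to Y$ is interpreted as a morphism $t_M\co X_M\to Y_M$, built correspondingly from projections and the $f_M$ by composition, pairing and the functoriality of powers. It is 2-natural in $M$.

A \emph{formula} $A$ in context $X$ is interpreted, when possible, as a subobject $A_M\leq X_M$. Formulas and their interpretations are generated by the following clauses.
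\[
\begin{array}{l@{\qquad}l}
\top & X_M,\\
R & R_M,\\
s=t & \text{the equaliser of $s_M$ and $t_M$},\\
A\wedge B & A_M\cap B_M,\\
A(t) & \text{the pullback of $A_M$ along $t_M$},\\
A^{[1]} & (A_M)^{[1]}\leq (X^{[1]})_M,\\
(\exists y\co Y)B & \text{the image of $p_M\co B_M\rightarrowtail X_M\times Y_M\to X_M$}.
\end{array}
\]
The clause for $A(t)$ accounts for the formulas $R(t)$ and for enlarging the context. A formula is \emph{defined} in $M$ if its immediate subformulas are and, in the last case, $p_M$ is an \ffk-morphism.

Each clause takes either a finite limit or the coequaliser of a kernel pair, and pointwise limits and colimits of 2-functors are 2-functors. Hence $M\mapsto A_M$ is a 2-functor $A_{(-)}$ on the full sub-2-category of structures in which $A$ is defined, and the inclusion $A_M\rightarrowtail X_M$ is 2-natural.

\begin{defi}
A \emph{theory} $\TT$ is a set of sequents $A\vdash B$, where $A$ and $B$ are formulas in the same context. A structure $M$ is a \emph{model} of $\TT$ if, for each of these sequents, $A$ and $B$ are defined in $M$ and $A_M\leq B_M$. The models span the full sub-2-category $\Mod(\TT,\K)$ of $\Str$.
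\end{defi}

\begin{rmk}\label{rmk:compare}
Once a list of hypotheses is read as its conjunction, an isoregular theory in the sense of~\cite{GT26} is a theory in our sense, with the same models. It satisfies additional derivability conditions, which we do not need. Likewise, we shall evaluate any formula that is defined in all models. For isoregular formulas this property is presupposed by the statement of~\cite[Theorem~5.2.2]{GT26}, since it is what makes their evaluation 2-functors exist.
\end{rmk}

\subsection{Limits and colimits}
Let $\D$ be a small 2-category, and let $\Phi\co[\D,\K]\to\K$ be a 2-functor that preserves finite limits and sends pointwise covers to covers. Given a diagram $M\co\D\to\Str$, write $X_M\in[\D,\K]$ for the 2-functor $d\mapsto X_{Md}$, and similarly for symbols, terms and formulas. Since $\Phi$ preserves finite products, finite powers and monomorphisms, there is a structure $\Phi M$ with
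\[
v_{\Phi M}=\Phi(v_M),\qquad e_{\Phi M}=\Phi(e_M),
\]
where we identify $X_{\Phi M}$ with $\Phi(X_M)$ along the canonical isomorphism.

\begin{lemma}\label{lem:Phi}
If $A$ is defined in every $Md$, then it is defined in $\Phi M$, and $A_{\Phi M}=\Phi(A_M)$ as subobjects of $\Phi(X_M)$. Consequently, if every $Md$ is a model of $\TT$, then so is $\Phi M$.
\end{lemma}

\begin{proof}
As $\Phi$ preserves finite products and powers, we have $t_{\Phi M}=\Phi(t_M)$ for all terms. We argue by induction on $A$. All clauses but the last involve only finite limits, which $\Phi$ preserves. If $A$ is $(\exists y\co Y)B$, then $p_M$ factors in $[\D,\K]$ as a pointwise cover $B_M\to A_M$ followed by a monomorphism. Hence $p_{\Phi M}=\Phi(p_M)$ factors as a cover followed by the monomorphism $\Phi(A_M)\rightarrowtail\Phi(X_M)$. By Lemma~\ref{lem:image}, it is an \ffk-morphism with image $\Phi(A_M)$.

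Finally, if $A_{Md}\leq B_{Md}$ for all $d$, then $A_M\cap B_M\to A_M$ is invertible, and $\Phi$ preserves this.
\end{proof}

We say that covers are \emph{stable under $W$-limits}, for a weight $W\co\D\to\Cat$, if the limit 2-functor $\{W,-\}\co[\D,\K]\to\K$ sends pointwise covers to covers.

\begin{prop}\label{prop:closure}
Let $\TT$ be a theory and $A$ a formula defined in all its models in $\K$.
\begin{enumerate}
\item If $\K$ is $\lambda$-accessible, then $\Str$ has $\lambda$-filtered colimits.
\item If $\K$ has $W$-limits and covers are stable under them, then $\Str$ has $W$-limits.
\end{enumerate}
In both cases these are computed in $\K$ on each basic sort and relation symbol, $\Mod(\TT,\K)$ is closed under them, and $A_{(-)}\co\Mod(\TT,\K)\to\K$ preserves them.
\end{prop}

\begin{proof}
In case (i), take $\Phi=\colim$. It preserves finite limits by (E3). A pointwise cover is fully faithful and is the coequaliser of its kernel pair, and $\Phi$ preserves both properties. In case (ii), take $\Phi=\{W,-\}$, which preserves all limits. Thus Lemma~\ref{lem:Phi} applies in both cases.

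In case (i), the colimit injections form a cocone from $M$ to $\Phi M$. The 2-functor $P_{(-)}$ sends it to a colimit cocone for every context or relation symbol $P$. By~\eqref{eq:hom}, each $\Str(-,N)$ sends it to a limit cone, so $\Phi M$ is the colimit of $M$. In case (ii), the projections form a $W$-weighted cone from $\Phi M$ to $M$, which each $P_{(-)}$ sends to a limit cone. By~\eqref{eq:hom}, so does each $\Str(N,-)$, and $\Phi M$ is the $W$-limit of $M$. The last two claims are now Lemma~\ref{lem:Phi}.
\end{proof}

\section{A L\"owenheim--Skolem theorem}\label{sec:LS}

In this section $\K$ is $\lambda$-accessible and $\TT$ is a theory over $\LL$. We fix an infinite cardinal $\kappa$ such that
\begin{equation}\label{eq:kappa}
\kappa^{<\lambda}=\kappa\qquad\text{and}\qquad \kappa\geq|\G|+|\LL|+|\TT|,
\end{equation}
where $|\G|$ counts the 2-cells of $\G$ and $|\LL|$ counts the basic sorts and symbols. For example, $\kappa=2^\mu$ works for all large $\mu$. The first condition implies that $\kappa\geq\lambda$.

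\subsection{Bounded structures}
Call $X\in\K$ \emph{bounded} if each category $\K(G,X)$, for $G\in\G$, has at most $\kappa$ arrows. A bounded object has at most $\kappa$ elements. Bounded objects include those of $\G$, and are closed under subobjects, finite limits, and $\lambda$-directed colimits of size at most $\kappa$. A structure $N$ is \emph{bounded} if every $S_N$ is; all $X_N$ and $R_N$ are then bounded too.

\begin{lemma}\label{lem:bounded}
Bounded structures are $\kappa^+$-presentable in $\Str$, and up to isomorphism they form a set.
\end{lemma}

\begin{proof}
Limits of size at most $\kappa$ commute with $\kappa^+$-filtered colimits in $\Cat$. A bounded object is the colimit of its diagram of elements, which is a diagram in $\G$ of size at most $\kappa$. Hence bounded objects are $\kappa^+$-presentable. They also form a set up to isomorphism, and therefore so do bounded structures. If $N$ is a bounded structure, then each factor of the two products in~\eqref{eq:hom} preserves $\kappa^+$-filtered colimits in the variable $M$, by Proposition~\ref{prop:closure} and (E3). There are at most $\kappa$ factors, so $\Str(N,-)$ preserves these colimits as well.
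\end{proof}

\subsection{Skolem hulls}
Let $M$ be a structure. A family of subobjects $S_N\leq S_M$ gives subobjects $X_N\leq X_M$ for all contexts. If every $f_M$ restricts to these, we put $R_N=R_M\cap X_N$ and call $N$ a \emph{substructure} of $M$. A \emph{Skolem function} on $M$ is any partial function $\sigma\co\el X_M\rightharpoonup\el Y_M$, where $X$ and $Y$ are contexts. The family $N$ is \emph{closed} under $\sigma$ if $\sigma(x)\in\el Y_N$ whenever $x\in\el X_N$ and $\sigma(x)$ is defined.

\begin{lemma}\label{lem:hull}
Let $\Sigma$ be a set of at most $\kappa$ Skolem functions on $M$. Then $M$ is a $\kappa^+$-directed colimit of bounded substructures closed under $\Sigma$.
\end{lemma}

\begin{proof}
Add the functions $\el f_M$ to $\Sigma$. By (E2), every family of subobjects closed under $\Sigma$ is then a substructure.

Write each $S_M$ as a $\lambda$-directed colimit $\colim_{d\in D}S_d$ with $S_d\in\G$. We may use the same poset $D$ for all basic sorts, by passing to the product of the indexing posets, whose projections are cofinal. For a $\lambda$-directed subset $E\subseteq D$, put $S_E=\colim_{d\in E}S_d$. For every context $X$, the objects $X_d$ are bounded, and by (E3)
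\[
\el X_E=\colim_{d\in E}\el X_d,\qquad \el X_M=\colim_{d\in D}\el X_d .
\]
We can therefore choose, for each $d\in D$, a set $w(d)\subseteq D$ of size at most $\kappa$ which contains:
\begin{enumerate}[label=(\alph*)]
\item for any $S$ and any two elements of $S_d$ that become equal in $S_M$, an index $d'\geq d$ at which they become equal;
\item for any $\sigma\co\el X_M\rightharpoonup\el Y_M$ in $\Sigma$ and any $x$ in its domain that comes from $X_d$, an index $d'$ such that $\sigma(x)$ comes from $Y_{d'}$.
\end{enumerate}
Call $E\subseteq D$ \emph{admissible} if it is $\lambda$-directed, has size at most $\kappa$, and contains $w(d)$ for all $d\in E$. In that case $S_E$ is bounded, $S_E\to S_M$ is monic by (a) and (E1), and the family $(S_E)_S$ is closed under $\Sigma$ by (b).

Every subset of $D$ of size at most $\kappa$ lies in an admissible one. To see this, adjoin $w(d)$ for each of its members $d$, and an upper bound for each of its subsets of size less than $\lambda$. Repeat this $\lambda$ times, taking unions at limit stages. The result has size at most $\kappa$ by~\eqref{eq:kappa}, and is $\lambda$-directed because $\lambda$ is regular.

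The admissible sets thus form a $\kappa^+$-directed poset with union $D$. Hence $\colim_ES_E\to S_M$ is bijective on elements, and so invertible. By (E3) we also have $\colim_E(R_M\cap X_E)=R_M$ for each relation symbol $R\rightarrowtail X$. So $M$ is the colimit of these substructures.
\end{proof}

\subsection{Submodels}
It remains to choose the Skolem functions.

\begin{prop}\label{prop:LS}
Every model $M$ of $\TT$ is a $\kappa^+$-directed colimit of bounded models of $\TT$.
\end{prop}

\begin{proof}
Consider a subformula $(\exists y\co Y)B$ of an axiom, in context $X$. Write $Z$ for the context $X,Y$, so that $B_M\leq Z_M$ and $p_M\co B_M\to X_M$ is an \ffk-morphism. We attach to it two Skolem functions
\[
\sigma\co\el X_M\rightharpoonup\el Z_M,\qquad \tau\co\el(Z_M\times Z_M)\rightharpoonup\el Z_M^{[1]}.
\]
If $x$ lifts along $p_M$, let $\sigma(x)\in\el B_M$ be a lift. If $b,b'\co G\to B_M$ satisfy $p_Mb=p_Mb'$, let $\tau(b,b')\in\el B_M^{[1]}$ be a 2-cell $b\Rightarrow b'$ that $p_M$ sends to the identity; this exists by Lemma~\ref{lem:ffk}.

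This gives at most $\kappa$ functions in all. By Lemma~\ref{lem:hull}, it suffices to show that a substructure $N$ closed under them is a model. This follows once we show that every subformula $A$ of an axiom, in context $X$, is defined in $N$ and satisfies
\begin{equation}\label{eq:elementary}
A_N=A_M\cap X_N .
\end{equation}

We use induction on $A$, noting that $t_N$ is the restriction of $t_M$ for every term. For $\top$ and $R$ the claim holds by definition. For $s=t$ it holds because the inclusions of $N$ in $M$ are monic. For $\wedge$, substitution and powers it holds because pullbacks and powers preserve intersections.

Let $A$ be $(\exists y\co Y)B$, and assume that $B_N=B_M\cap Z_N$. The morphism $p_N$ is a restriction of $p_M$, so it is faithful. If $b,b'\co G\to B_N$ are elements with $p_Nb=p_Nb'$, then $\tau(b,b')$ lies in
\[
B_M^{[1]}\cap Z_N^{[1]}=B_N^{[1]},
\]
and $p_N$ sends it to the identity because $X_N\to X_M$ is monic. By Lemma~\ref{lem:ffk} and (E4), $p_N$ is an \ffk-morphism, so $A$ is defined in $N$. If $x\in\el X_N$ lifts along $p_M$, then $\sigma(x)$ lies in $B_M\cap Z_N=B_N$, so $x$ lifts along $p_N$. Lemma~\ref{lem:test} now gives~\eqref{eq:elementary}.
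\end{proof}

\section{Accessibility and flexible limits}\label{sec:main}

\subsection{Accessibility of models}
By Remark~\ref{rmk:compare}, the next theorem applies in particular to isoregular theories and isoregular formulas.

\begin{theo}\label{thm:main}
Let $\K$ be an isoregular 2-category, $\TT$ a theory, and $A$ a formula defined in all models of $\TT$ in $\K$.
\begin{enumerate}
\item If $\K$ is $\lambda$-accessible, then $\Mod(\TT,\K)$ is $\kappa^+$-accessible for every infinite $\kappa$ satisfying~\eqref{eq:kappa}. It has $\lambda$-filtered colimits, and $A_{(-)}\co\Mod(\TT,\K)\to\K$ preserves them, so this 2-functor is accessible.
\item If $\K$ has flexible limits and covers are stable under them, then $\Mod(\TT,\K)$ has flexible limits and $A_{(-)}$ preserves them.
\end{enumerate}
\end{theo}

\begin{proof}
Part (ii) and the second sentence of part (i) are contained in Proposition~\ref{prop:closure}. That proposition also shows that $\Mod(\TT,\K)$ is closed in $\Str$ under $\kappa^+$-filtered colimits. By Lemma~\ref{lem:bounded}, the bounded models are therefore $\kappa^+$-presentable in $\Mod(\TT,\K)$, and form a set up to isomorphism. By Proposition~\ref{prop:LS}, every model is a $\kappa^+$-filtered colimit of them.
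\end{proof}

\begin{cor}\label{cor:forget}
Let $\TT\subseteq\TT'$ be theories over languages $\LL\subseteq\LL'$. The forgetful 2-functor $\Mod(\TT',\K)\to\Mod(\TT,\K)$ is accessible under the hypothesis of Theorem~\ref{thm:main}(i), and preserves flexible limits under that of Theorem~\ref{thm:main}(ii).
\end{cor}

\begin{proof}
On both sides, the colimits and limits in question are computed separately on each basic sort and relation symbol.
\end{proof}

\subsection{Accessibility of isoregular 2-functors}
The same method gives the syntax-free form of the theorem.

\begin{theo}\label{thm:functors}
Let $\C$ be a small isoregular 2-category and $\K$ an isoregular 2-category.
\begin{enumerate}
\item If $\K$ is accessible, then so are $\IsoReg(\C,\K)$, $[\C,\K]$ and the inclusion between them.
\item If $\K$ has flexible limits and covers are stable under them, then $\IsoReg(\C,\K)$ has flexible limits, preserved by the inclusion into $[\C,\K]$.
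\end{enumerate}
\end{theo}

\begin{proof}
A pointwise flexible limit or $\lambda$-filtered colimit of isoregular 2-functors is a composite $\C\to[\D,\K]\to\K$, whose second factor is one of the 2-functors $\Phi$ in the proof of Proposition~\ref{prop:closure}. It is therefore isoregular. This proves (ii), and shows that $\IsoReg(\C,\K)$ is closed under $\lambda$-filtered colimits when $\K$ is $\lambda$-accessible.

For (i), let $\LL$ have a basic sort for each object of $\C$, a function symbol $a\to b$ for each morphism from $a$ to $b$, and a function symbol $a\to b^{[1]}$ for each 2-cell between such morphisms. Then $[\C,\K]$ is a full sub-2-category of $\Str$, and the inclusion preserves $\lambda$-filtered colimits. A substructure $N$ of a 2-functor $F$ is again a 2-functor, because the monomorphisms $Na\to Fa$ reflect equations between morphisms and between 2-cells. Choose $\kappa$ as in~\eqref{eq:kappa}, with $\TT$ empty. Lemmas~\ref{lem:bounded} and~\ref{lem:hull} then show that $[\C,\K]$ is $\kappa^+$-accessible.

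If $F$ is isoregular, we give it the following Skolem functions, at most $\kappa$ in number. For the terminal object, each pullback and each power $[1]\pitchfork a$ in $\C$, take the inverse of the comparison isomorphism, regarded as a partial function
\[
\el 1\to\el F1,\qquad
\el(Fa\times Fb)\rightharpoonup\el F(a\times_cb),\qquad
\el (Fa)^{[1]}\to\el F([1]\pitchfork a).
\]
For each cover $q\co a\to b$, take a function $\el Fb\rightharpoonup\el Fa$ that chooses a lift along $Fq$ whenever there is one.

Let $N$ be a substructure closed under these. Its comparison morphisms for the three kinds of limit are monic, being restrictions of those of $F$, and are surjective on elements by closure. By (E1), $N$ preserves finite limits. Hence $Nq$ is fully faithful for each cover $q\co a\to b$. Lemma~\ref{lem:test} gives $\im Nq=Nb$, so $Nq$ is a cover. Thus $N$ is isoregular, and Lemmas~\ref{lem:bounded} and~\ref{lem:hull} show that $\IsoReg(\C,\K)$ is $\kappa^+$-accessible.
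\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Free constructions}
Bourke, Lack and Vok\v{r}\'inek~\cite[Section~9.3]{BLV23} proved that a 2-functor between accessible 2-categories with flexible limits has a left biadjoint if it is accessible and preserves flexible limits. As in~\cite{GT26}, we combine this with Theorem~\ref{thm:main} and Corollary~\ref{cor:forget}.

\begin{cor}\label{cor:free}
Let $\K$ be an accessible isoregular 2-category with flexible limits under which covers are stable. Then the 2-functors $A_{(-)}$ of Theorem~\ref{thm:main} and the forgetful 2-functors of Corollary~\ref{cor:forget} have left biadjoints. \qed
\end{cor}

\subsection{Models in categories}
The 2-category $\Cat$ is isoregular and $\aleph_0$-accessible. Its covers are the surjective equivalences, which are stable under flexible limits~\cite{LR12,BG13}, so Corollary~\ref{cor:free} applies to it. Up to isomorphism there are countably many finitely presentable categories, and the functor category between any two is countable. For a countable theory we may thus take $\lambda=\kappa=\aleph_0$ in~\eqref{eq:kappa}.

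\begin{cor}
If $\LL$ and $\TT$ are countable, then $\Mod(\TT,\Cat)$ is $\aleph_1$-accessible and has filtered colimits and flexible limits. \qed
\end{cor}

This applies to the theories of~\cite[Section~6]{GT26}, provided that the theories of finite limits and colimits use one finite category from each isomorphism class.

\end{document}
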